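\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheoremstyle{upright}{\bigskipamount}{\bigskipamount}%
  {\normalfont}{}{\bfseries}{:}{.5em}{}
\theoremstyle{upright}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

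\newcommand{\pf}{\noindent{\bf Proof:\ }}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1:\ }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:\ }}
\newcommand{\done}{\ \rule{5pt}{5pt}\par\bigskip}

\begin{document}

\begin{center}
{\Large\bf Flat connections on Mall bundles\\[3mm]
via a geometric series}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract}\\
A holomorphic vector bundle $B$ on a Hopf manifold $H$ is {\bf Mall}
if it becomes trivial on the universal cover, and {\bf non-resonant}
if, in addition, $H^0(H,\Omega^1H\otimes\End B)=0$. Ornea and
Verbitsky proved that such a bundle is flat when $\dim_\C H\geq 3$,
using the Atiyah class, Mall's cohomology theorem and the spectral
theory of compact operators. We give a short proof which uses none of
these. The parallel frame is found from one linear equation, solved by
summing a geometric series and inverting a block triangular matrix.
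The proof also covers Hopf surfaces. The eigenvalue criterion for
resonance and Poincar\'e's linearization theorem follow from the same
lemma.
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Mall bundles and the Ornea--Verbitsky theorem}

A holomorphic automorphism $\gamma$ of $\C^n$ fixing $0$ is
{\bf a contraction} if its iterates eventually carry every compact set
into every neighbourhood of $0$. For $n\geq 2$, the orbit space
$H=(\C^n\backslash 0)/\langle\gamma\rangle$ is {\bf a Hopf manifold}.
We write $\pi:\C^n\backslash 0\arrow H$ for the projection.

D.~Mall \cite{M1,M2} studied the holomorphic vector bundles $B$ on $H$
for which $\pi^*B$ is trivial. L.~Ornea and M.~Verbitsky \cite{OV1}
named them {\bf Mall bundles}, and called such a bundle
{\bf non-resonant} when
\begin{equation}\label{_nonres_}
H^0(H,\Omega^1H\otimes\End B)=0.
\end{equation}
Their main result, \cite[Theorem 5.15]{OV1}, is stated for $n\geq 3$.
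It says that a bundle with a flat connection compatible with its
holomorphic structure is Mall, and that every non-resonant Mall bundle
has such a connection. They apply it to prove Poincar\'e's
linearization theorem, \cite[Theorem 6.6]{OV1}.

We prove both results for all $n\geq 2$ (Theorems \ref{_main_} and
\ref{_Poincare_}). In the first one, as in \cite{OV1}, the contraction
is arbitrary: it may be resonant and non-linearizable.

\subsection{The cohomological proof and the direct proof}

The proof in \cite{OV1}, which also appears in
\cite[Theorem 27.32]{OV2}, has two stages. First, the Atiyah class
\cite{At}, which obstructs a holomorphic connection, lies in
$H^1(H,\Omega^1H\otimes\End B)$. This group vanishes by
\eqref{_nonres_} and Mall's theorem $\dim H^0=\dim H^1$ (\cite{M2}),
which rests on Fredholm theory and is the source of the restriction
$n\geq 3$. Second, the curvature is shown to vanish. For this,
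\eqref{_nonres_} is converted to a condition on eigenvalues by means
of the Oka--Grauert principle and the theorems of Montel and
Riesz--Schauder.

A variant of the first stage, in which a compact operator acts on the
space of connections, is outlined in \cite[Section 1.3]{OV1}; it needs
the spectrum of this operator and leaves the second stage in place.
M.~Madera extended the cohomological proof to the tangent bundle of a
Hopf surface, with an additional argument on Laurent series
(\cite[Section 6.2.2]{Mad}).

We look for the parallel frame instead of the connection, so that there
is no obstruction class and no curvature. If $\gamma$ acts on $\pi^*B$
by a matrix function $G$, the frame is a solution of the linear
equation
\begin{equation}\label{_frame_}
F(\gamma z)\,G(0)=G(z)\,F(z),\qquad F(0)=I.
\end{equation}
Lemma \ref{_key_} says that, for equations of this kind, uniqueness of
solutions implies their existence, and uniqueness can be tested on
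homogeneous polynomials, with the coefficients frozen at $0$. We use
it twice. Applied to 1-forms, it turns \eqref{_nonres_} into a
statement about polynomial 1-forms. Taking differentials, we get the
same statement about non-constant homogeneous polynomials. Applied to
functions, the lemma then solves \eqref{_frame_}.

Beyond linear algebra and the first properties of holomorphic
functions, we use two textbook facts. A holomorphic function on a
punctured ball in $\C^n$, $n\geq 2$, extends to the ball (Hartogs).
A flat bundle on a simply connected manifold has a parallel frame.

\subsection{Normal forms and the origins of the argument}

The estimate behind Lemma \ref{_key_} is classical. Treating finitely
many Taylor coefficients by algebra, and the remainder by iteration,
is the usual way to normalize a contraction; see Sternberg \cite{St},
Rosay and Rudin \cite[Appendix]{RR}, and Berteloot \cite{Be}. Boureau
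\cite{Bo} applies this method to geometric structures on Hopf
manifolds.

For $n=1$ and linear $\gamma$, equation \eqref{_frame_} is the
reduction of a non-resonant Fuchsian $q$-difference system to constant
coefficients (see \cite{Sa}). Its analogue for cocycles over
one-parameter semigroups is studied in \cite{EJK}. The operator
$\Id-T$ below is a local form of the one used by Haefliger \cite{Ha}
and Mall \cite{M2}, and the equivalence of (i) and (ii) in
Lemma \ref{_key_} is an elementary substitute for their Fredholm
argument.

We claim no novelty for these ideas, or for the solvability of
\eqref{_frame_} under a hypothesis on
eigenvalues.\footnote{In particular, such a normal form may be
contained in \cite{M1}, which we were unable to consult.}
The contribution of this note is the short route from
\eqref{_nonres_} to flatness. Once the classical estimate is stated as
an equivalence for linear equations, it handles both the hypothesis
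and the conclusion, with no successive changes of frame and no
computation of a spectrum.

\section{Preliminaries on contractions}

Throughout the paper, $\gamma$ is a contraction of $\C^n$, $n\geq 2$,
and $A:=D_0\gamma$.

\begin{claim}\label{_norm_}
There are a Hermitian norm on $\C^n$ and numbers $0<q<1$, $r>0$ such
that $|\gamma z|\leq q|z|$ for $|z|<r$.
\end{claim}

\pf Some iterate $\gamma^k$ maps the unit ball into the ball of radius
$1/2$, so $\|A^k\|\leq 1/2$ by Cauchy's inequality. Hence the
eigenvalues of $A$ have modulus less than $1$. Take a basis in which
$A$ is triangular, rescale it to make the off-diagonal entries small,
and declare it orthonormal. In this norm $\|A\|<1$. Since
$\gamma z=Az+O(|z|^2)$, any $q$ with $\|A\|<q<1$ will do. \done

We fix this norm. {\bf A small ball} is a ball $D$ with center $0$ and
radius at most $r$. It satisfies $\gamma(D)\subset D$.

\begin{remark}\label{_descent_}
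Let $R$ be a holomorphic vector bundle on $H$, and $D$ a small ball.
The fibers of $\pi^*R$ at $z$ and $\gamma z$ are both equal to
$R_{\pi(z)}$. A holomorphic section of $\pi^*R$ over $D\backslash 0$
is {\bf invariant} if its values at $z$ and $\gamma z$ agree for all
$z\in D\backslash 0$. Such a section descends to a holomorphic section
of $R$ on all of $H$. Indeed, $\pi:D\backslash 0\arrow H$ is a
surjective local biholomorphism, and two points with the same image
have the form $z$, $\gamma^kz$ with $k\geq 0$, all intermediate
iterates lying in $D\backslash 0$.
\end{remark}

\section{Weighted composition operators on germs}

Let $E$ be a finite-dimensional normed complex vector space. Denote by
$V_d$ the space of germs at $0\in\C^n$ of holomorphic $E$-valued
functions which are $O(|z|^d)$, and by $P_d$ the space of $E$-valued
homogeneous polynomials of degree $d$. Then $V_d=P_d\oplus V_{d+1}$.

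\begin{definition}
{\bf A weighted composition operator} is a map $T:V_0\arrow V_0$ of
the form
\[
(Ts)(z)=M(z)\,s(\gamma z),
\]
where $M$ is a germ of a holomorphic function with values in $\End E$.
It preserves each $V_k$, and acts on $V_k/V_{k+1}=P_k$ by the operator
\[
(T_kp)(z)=M(0)\,p(Az).
\]
\end{definition}

\begin{lemma}\label{_key_}
For a weighted composition operator $T$ and an integer $d\geq 0$, the
following are equivalent.
\begin{description}
\item[(i)] $\Id-T$ is injective on $V_d$.
\item[(ii)] $\Id-T$ is bijective on $V_d$.
\item[(iii)] No $T_k$ with $k\geq d$ has a non-zero fixed vector.
\end{description}
\end{lemma}

\pstep We show that $\Id-T$ is bijective on $V_N$ for all large $N$.
Choose $K>\|M(0)\|$, and take any $N>d$ with $Kq^N\leq 1/2$. Given
$s\in V_N$, choose a constant $c$ and a small ball $D$ on which $s$
and $M$ are holomorphic, $\|M\|\leq K$, and $|s(z)|\leq c|z|^N$. On
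$D$ we have $|Ts(z)|\leq Kc|\gamma z|^N\leq\frac c2|z|^N$, and
therefore
\[
|T^ls(z)|\leq 2^{-l}c\,|z|^N\qquad\text{for all } l\geq 0.
\]
Thus $\sum_{l\geq 0}T^ls$ converges uniformly on $D$ to some
$u\in V_N$, and $(\Id-T)u=s$. If $Ts=s$, the same inequality gives
$s=0$.

\step{2} By Step 1 and the snake lemma, $\Id-T$ has the same kernel
and cokernel on $V_d$ as on the finite-dimensional space
\[
V_d/V_N=P_d\oplus\dots\oplus P_{N-1}.
\]
There it is block triangular, with diagonal blocks $\Id-T_k$,
$d\leq k<N$. Hence each of (i) and (ii) is equivalent to the
invertibility of these blocks. This holds for every large $N$, so each
is equivalent to (iii). \done

\section{Resonance and flat connections}

\subsection{The factor of automorphy of a Mall bundle}

Let $B$ be a Mall bundle of rank $m$. We choose a holomorphic frame of
$\pi^*B$ over a punctured small ball.\footnote{In
\cite[Definition 4.1]{OV1}, the Mall condition is that $j_*\pi^*B$ be
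locally free, where $j:\C^n\backslash 0\hookrightarrow\C^n$. This also
provides such a frame, and nothing more is used. Conversely, if
$\pi^*B$ is trivial, then $j_*\pi^*B\cong\calo_{\C^n}^{\,m}$ by
Hartogs' theorem. Our proof is therefore valid for either definition,
without the Oka--Grauert principle.}
In this frame, the fibers at $z$ and $\gamma z$ are identified by a
map
\[
(z,v)\mapsto(\gamma z,\,G(z)v),\qquad G(z)\in\GL(m,\C).
\]
By Hartogs' theorem, $G$ and $G^{-1}$ extend holomorphically to $0$,
so the matrix $C:=G(0)$ is invertible. We call $G$ {\bf the factor of
automorphy} of $B$.

Let $B_C$ be the bundle on $H$ obtained as the quotient of
$(\C^n\backslash 0)\times\C^m$ by $(z,v)\mapsto(\gamma z,Cv)$. As $C$
is constant, the trivial connection descends to a flat holomorphic
connection on $B_C$.

Consider the following operators on germs of matrix-valued 1-forms
$\theta$ and matrix-valued functions $F$:
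\[
S\theta:=G^{-1}\,(\gamma^*\theta)\,G,\qquad
TF:=G^{-1}\,(F\circ\gamma)\,C.
\]
Both are weighted composition operators. For $T$, take $E=\Mat_m(\C)$
and $M(z)X=G(z)^{-1}XC$. For $S$, take $E=\Hom(\C^n,\Mat_m(\C))$ and
$M(z)\xi=G(z)^{-1}(\xi\circ D_z\gamma)\,G(z)$. In particular,
\begin{equation}\label{_frozen_}
S_k\theta=C^{-1}(A^*\theta)\,C,\qquad T_kp=C^{-1}(p\circ A)\,C.
\end{equation}
The equation $S\theta=\theta$ says that $\theta$ is an invariant
section of $\pi^*(\Omega^1H\otimes\End B)$. The equation $TF=F$, that
is, $F(\gamma z)C=G(z)F(z)$, says that $F$ is an invariant section of
$\pi^*\Hom(B_C,B)$.

\subsection{The parallel frame of a non-resonant Mall bundle}

\begin{theorem}\label{_main_}
Let $H$ be a Hopf manifold of dimension $n\geq 2$, and $B$ a
holomorphic vector bundle on $H$.
\begin{description}
\item[(a)] If $B$ has a flat connection $\nabla$ compatible with the
holomorphic structure (that is, $\nabla^{0,1}=\bar\partial$), then $B$
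is Mall.
\item[(b)] If $B$ is Mall and non-resonant, then $B\cong B_C$. In
particular, $B$ has a compatible flat connection. It has no other
holomorphic connection.
\end{description}
\end{theorem}

\pstep In case (a), $\pi^*B$ has a parallel frame, because
$\C^n\backslash 0$ is simply connected. This frame is holomorphic,
because $\nabla^{0,1}=\bar\partial$. Hence $B$ is Mall.

\step{2} Now let $B$ be Mall and non-resonant. By \eqref{_nonres_} and
Remark \ref{_descent_}, $S$ fixes no non-zero germ. By
Lemma \ref{_key_} with $d=0$, no $S_k$ has a non-zero fixed vector.

Suppose that $T_kp=p$ with $k\geq 1$. Differentiating and using
\eqref{_frozen_}, we get $S_{k-1}(dp)=dp$, whence $dp=0$. Being
homogeneous of positive degree, $p$ vanishes. By Lemma \ref{_key_}
with $d=1$, the operator $\Id-T$ is bijective on $V_1$.

\step{3} Let $I$ be the constant identity matrix. The germ
$TI-I=G^{-1}C-I$ vanishes at $0$, so it equals $u-Tu$ for some
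$u\in V_1$. Then $F:=I+u$ satisfies $TF=F$ and $F(0)=I$. Choose a
small ball on which $F$ is holomorphic and invertible. By
Remark \ref{_descent_}, $F$ descends to an isomorphism $B_C\arrow B$,
which carries the flat connection of $B_C$ to $B$.

Any other holomorphic connection differs from this one by a section of
$\Omega^1H\otimes\End B$, which is zero by \eqref{_nonres_}. \done

\subsection{Resonance in terms of eigenvalues}

Ornea and Verbitsky also describe resonance by relations between
eigenvalues (\cite[Definition 5.3, Corollary 5.6]{OV1}). We did not
need this description, but Lemma \ref{_key_} contains it, so
Theorem \ref{_main_} is proved for either form of the hypothesis. Let
$\alpha_1,\dots,\alpha_n$ be the eigenvalues of $A$, and
$\beta_1,\dots,\beta_m$ those of $C$.

\begin{corollary}\label{_eigen_}
A Mall bundle $B$ satisfies \eqref{_nonres_} if and only if there is
no relation $\beta_i=\beta_j\,\alpha_{l_0}\cdots\alpha_{l_k}$ with
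$k\geq 0$, the indices being allowed to repeat.
\end{corollary}

\pf By Remark \ref{_descent_} and Hartogs' theorem, the sections of
$\Omega^1H\otimes\End B$ correspond bijectively to the germs fixed by
$S$. By Lemma \ref{_key_}, condition \eqref{_nonres_} therefore means
that $1$ is not an eigenvalue of any $S_k$. By \eqref{_frozen_}, $S_k$
is the tensor product of $\Sym^kA^*$, $A^*$ and $X\mapsto C^{-1}XC$,
where $A^*$ is the pullback on linear forms. Its eigenvalues are the
numbers $\alpha_{l_0}\cdots\alpha_{l_k}\,\beta_i^{-1}\beta_j$. \done

\section{Linearization of non-resonant contractions}

In \cite{OV1}, Poincar\'e's theorem is deduced from the flat
connection on $TH$ by studying its torsion and its developing map.
Here it is one more instance of Lemma \ref{_key_}, which in this case
amounts to the classical argument (compare \cite{St}).

\begin{theorem}\label{_Poincare_}
Suppose that the eigenvalues of $A=D_0\gamma$ satisfy no relation
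$\alpha_i=\alpha_{l_1}\cdots\alpha_{l_k}$ with $k\geq 2$. Then
$U\gamma U^{-1}=A$ for some holomorphic automorphism $U$ of $\C^n$
fixing $0$. In particular, $H$ is isomorphic to the linear Hopf
manifold $(\C^n\backslash 0)/\langle A\rangle$.
\end{theorem}

\pstep Take $E=\C^n$ and $Ts:=A^{-1}(s\circ\gamma)$. The eigenvalues
of $T_k$ are $\alpha_i^{-1}\alpha_{l_1}\cdots\alpha_{l_k}$, so $\Id-T$
is bijective on $V_2$ by Lemma \ref{_key_}. Let $\iota(z)=z$. The germ
$T\iota-\iota=A^{-1}\gamma-\iota$ lies in $V_2$, so it equals $u-Tu$
for some $u\in V_2$. Then $U_0:=\iota+u$ satisfies
$U_0\circ\gamma=AU_0$, and it maps some small ball $D$
biholomorphically onto a neighbourhood of $0$.

\step{2} The sets $\gamma^{-l}(D)$, $l\geq 0$, increase and exhaust
$\C^n$. By Step 1, each of the biholomorphisms
\[
A^{-l}U_0\gamma^l:\ \gamma^{-l}(D)\arrow A^{-l}U_0(D)
\]
extends the preceding one. Their images also exhaust $\C^n$, since
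$\|A\|<1$. Together they define an automorphism $U$ of $\C^n$ with
$U\gamma=AU$. \done

{\small
\begin{thebibliography}{Mad}

\bibitem[At]{At} M. F. Atiyah, {\em Complex analytic connections in
fibre bundles}, Trans. Amer. Math. Soc. {\bf 85} (1957), 181--207.

\bibitem[Be]{Be} F. Berteloot, {\em M\'ethodes de changement
d'\'echelles en analyse complexe}, Ann. Fac. Sci. Toulouse Math. (6)
{\bf 15} (2006), no. 3, 427--483.

\bibitem[Bo]{Bo} P. Boureau, {\em Normal forms and geometric
structures on Hopf manifolds}, arXiv:2501.10346.

\bibitem[EJK]{EJK} M. Elin, F. Jacobzon, G. Katriel, {\em
Linearization of holomorphic semicocycles in Banach spaces},
arXiv:1906.03619.

\bibitem[Ha]{Ha} A. Haefliger, {\em Deformations of transversely
holomorphic flows on spheres and deformations of Hopf manifolds},
Compositio Math. {\bf 55} (1985), no. 2, 241--251.

\bibitem[Mad]{Mad} M. Madera, {\em Holomorphic geometric structures on
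Hopf manifolds}, arXiv:2501.11364.

\bibitem[M1]{M1} D. Mall, {\em On holomorphic vector bundles on Hopf
manifolds with trivial pullback on $\C^n-\{0\}$}, Math. Ann.
{\bf 294} (1992), 719--740.

\bibitem[M2]{M2} D. Mall, {\em Contractions, Fredholm operators and
the cohomology of vector bundles on Hopf manifolds}, Arch. Math.
{\bf 66} (1996), 71--76.

\bibitem[OV1]{OV1} L. Ornea, M. Verbitsky, {\em Mall bundles and flat
connections on Hopf manifolds}, arXiv:2205.14062; published as {\em
Mall bundles and flat connections}, Ann. Inst. Fourier {\bf 75}
(2025), no. 1, 331--358. We follow the numbering of the May 2022
preprint.

\bibitem[OV2]{OV2} L. Ornea, M. Verbitsky, {\em Principles of locally
conformally K\"ahler geometry}, arXiv:2208.07188.

\bibitem[RR]{RR} J.-P. Rosay, W. Rudin, {\em Holomorphic maps from
$\C^n$ to $\C^n$}, Trans. Amer. Math. Soc. {\bf 310} (1988), 47--86.

\bibitem[Sa]{Sa} J. Sauloy, {\em Syst\`emes aux $q$-diff\'erences
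singuliers r\'eguliers: classification, matrice de connexion et
monodromie}, Ann. Inst. Fourier {\bf 50} (2000), no. 4, 1021--1071.

\bibitem[St]{St} S. Sternberg, {\em Local contractions and a theorem
of Poincar\'e}, Amer. J. Math. {\bf 79} (1957), 809--824.

\end{thebibliography}
}

\end{document}
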